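\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\D{\mathbb D}
\def\d{\delta}
\def\z{\zeta}
\def\eps{\varepsilon}

\begin{document}

\title[A converse to the Suita inequality]
{A converse to the Suita inequality\\ without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be a bounded domain which differs from the interior of its closure by a set of measure zero. We prove that the product of the Bergman kernel and the volume of the Azukawa indicatrix either has infimum $0$ or is at least $1$ everywhere. The second case occurs exactly when $D$ is pseudoconvex up to a set which is removable for plurisubharmonic functions bounded above. In particular, the weak Suita inequality characterizes pseudoconvexity among bounded domains equal to the interior of their closure; Nikolov and Thomas had obtained this for $\mathcal C^1$ boundaries. A Cantor set shows that the assumption on the measure cannot be dropped. For Lipschitz boundaries, we find the optimal rate at which the inequality fails, and we answer a question of Nikolov and Thomas about the Sibony metric.
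\end{abstract}

\subjclass[2020]{32F45, 32A25, 32D20}

\keywords{Suita conjecture, Bergman kernel, Azukawa and Sibony metrics, removable singularities}

\maketitle

\section{Results}

For a domain $D\subset\C^n$, $n\ge2$, and $z\in D$, the Bergman kernel $K_D(z)$ is the supremum of $|f(z)|^2$ over the holomorphic functions in the unit ball of $L^2(D)$. The Green function $g_D(z,\cdot)$ is the upper envelope of the negative plurisubharmonic (psh) functions $u$ on $D$ such that $u-\log\|\cdot-z\|$ is bounded above. The Azukawa and Sibony metrics are
$$
A_D(z;X):=\limsup_{\lambda\to0}\frac{e^{g_D(z,z+\lambda X)}}{|\lambda|},\qquad
S_D(z;X):=\sup_v\mathcal L_v(z;X)^{1/2}.
$$
Here $\mathcal L$ is the Levi form, and $v$ runs over the functions $D\to[0,1)$ which vanish at $z$, are $\mathcal C^2$ near $z$, and have a psh logarithm. For $M\in\{A,S\}$, we write $V^M_D(z)$ for the Lebesgue measure of the indicatrix $\{X\in\C^n:M_D(z;X)<1\}$. Both metrics decrease under holomorphic maps, and $S_D\le A_D$, so that $V^A_D\le V^S_D$ (see \cite{JP}). The distance to $\partial D$ is denoted by $\d_D$, the unit ball of $\C^n$ by $\B$, and the unit disc by $\D$.

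Suita's conjecture \cite{Sui} was settled by Z.~B\l ocki \cite{Blo}. Its version in several variables is due to B\l ocki and W.~Zwonek \cite[Theorem 2]{BZ}; we need only the bounded case.

\begin{thm}\label{bz}
Every bounded pseudoconvex domain $D\subset\C^n$ satisfies $K_DV^A_D\ge1$.
\end{thm}

In the opposite direction, N.~Nikolov \cite[Proposition 2]{Nik} showed that $\inf_DK_DV^A_D=0$ when $D$ is bounded, not pseudoconvex, and has $\mathcal C^{1+\eps}$ boundary. Nikolov and P.~J.~Thomas \cite[Proposition 2]{NT} lowered the regularity to $\mathcal C^1$, which is the best earlier result known to us. It is also observed in \cite{Nik} that the inequality of Theorem \ref{bz} survives the removal of a closed pluripolar set, so it does not imply pseudoconvexity in general.

Our main result requires no smoothness and identifies the sets that may be removed. A relatively closed set $E$ of measure zero in a domain $\Omega$ will be called \emph{removable} if, for every open $W\subset\Omega$, each psh function on $W\setminus E$ which is bounded above extends to a psh function on $W$.

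\begin{thm}\label{main}
Let $D\subset\C^n$ be a bounded domain such that $(\intr\overline D)\setminus D$ has measure zero. The following are equivalent:
\begin{itemize}
\item[(a)] $\inf_DK_DV^A_D>0$;
\item[(b)] $K_DV^A_D\ge1$ on $D$;
\item[(c)] $D=\Omega\setminus E$, where $\Omega$ is a bounded pseudoconvex domain and $E$ is a removable subset of $\Omega$.
\end{itemize}
If $D=\intr\overline D$, these conditions hold if and only if $D$ is pseudoconvex.
\end{thm}

The theorem covers every bounded domain whose boundary has measure zero, and every bounded domain which is locally the subgraph of a continuous function. It is deduced below from two propositions.

Recall that the envelope of holomorphy of $D$ is a connected Stein Riemann domain $\pi:\widehat D\to\C^n$, with a holomorphic map $\iota:D\to\widehat D$ such that $\pi\circ\iota=\operatorname{id}$ and $f\mapsto f\circ\iota$ is a bijection from $\mathcal O(\widehat D)$ onto $\mathcal O(D)$ (see \cite{JP2}). By the open mapping theorem, the inverse of this bijection is continuous. So is the inclusion of $L^2(D)\cap\mathcal O(D)$ in $\mathcal O(D)$. Therefore
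\begin{equation}\label{ker}
K_D\text{ is bounded on }\iota^{-1}(L)\text{ for every compact }L\subset\widehat D.
\end{equation}

If $\iota(D)$ is dense in $\widehat D$, then $\pi$ is injective. Indeed, otherwise there are disjoint open sets $W_1,W_2\subset\widehat D$ which $\pi$ maps homeomorphically onto the same ball. The sets $\iota^{-1}(W_1)$ and $\iota^{-1}(W_2)$ are then disjoint, open and dense in that ball, which is absurd. In this case we may thus identify $\widehat D$ with a pseudoconvex domain $\Omega\subset\C^n$, and
\begin{equation}\label{between}
D\subset\Omega\subset\intr\overline D.
\end{equation}
The first proposition deals with the other case, and involves no assumption on the measure.

\begin{prop}\label{env}
Let $D\subset\C^n$ be a bounded domain which is not dense in its envelope of holomorphy. There exist $p\in\partial D$, $C>0$ and points $z_j\in D$ tending to $p$ such that
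$$K_D(z_j)V^S_D(z_j)\le C\|z_j-p\|.$$
In particular, this applies if $D=\intr\overline D$ and $D$ is not pseudoconvex. If $D$ is a bounded non-pseudoconvex domain with Lipschitz boundary, then
$$\liminf_{z\to\partial D}\frac{K_D(z)V^S_D(z)}{\d_D(z)}<\infty.$$
\end{prop}

The proof is in Subsection \ref{pfenv}. The second proposition says that the growth of the Azukawa metric detects every non-removable set of measure zero.

\begin{prop}\label{rem}
Let $D\subset\Omega$ be bounded domains in $\C^n$ such that $E:=\Omega\setminus D$ has measure zero. The following are equivalent:
\begin{itemize}
\item[(i)] $\liminf_{D\ni z\to p}V^A_D(z)>0$ for every $p\in E$;
\item[(ii)] $E$ is removable;
\item[(iii)] $A_D=A_\Omega$ on $D\times\C^n$.
\end{itemize}
\end{prop}

This is proved in Subsection \ref{pfrem}. The idea of crossing a null set by showing that a contact set has positive measure comes from the Alexandrov--Bakelman--Pucci method. It was applied to removable singularities by L.~Caffarelli, Y.~Y.~Li and L.~Nirenberg \cite{CLN}. S.~Dinew and \.Z.~Dinew \cite{DD} used it to prove that a subharmonic function which is psh off a closed null set is psh. Here nothing is assumed about the function on $E$, and the control of the contact set comes from the metric.

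\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (a). If (c) holds, then $K_D\ge K_\Omega$, and $V^A_D=V^A_\Omega$ on $D$ by Proposition \ref{rem}. So (b) follows from Theorem \ref{bz}.

Assume (a). Since $V^A_D\le V^S_D$, Proposition \ref{env} shows that $D$ is dense in its envelope, which is thus a pseudoconvex domain $\Omega$ as in \eqref{between}. The set $E:=\Omega\setminus D$ has measure zero. By \eqref{ker}, $K_D$ is bounded near each point of $E$. Hence (a) gives condition (i) of Proposition \ref{rem}, and (c) follows. If $D=\intr\overline D$, then \eqref{between} forces $D=\Omega$.
\end{proof}

Without the assumption on the measure, (a) implies neither (b) nor (c).

\begin{exam}\label{cantor}
For every $\eps>0$ there is a totally disconnected compact set $E\subset\B$, of measure less than $\eps$, such that $D:=\B\setminus E$ is a domain and
$$0<\inf_DK_DV^A_D<\eps.$$
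\end{exam}

For a $\mathcal C^{1+\eps}$ boundary, $0<\eps\le1$, the proof in \cite{Nik} gives $K_DV^A_D=O(\d_D^{2\eps/(1+\eps)})$ along a sequence, while \cite{NT} states no rate in the $\mathcal C^1$ case. By Proposition \ref{env}, the rate $O(\d_D)$ holds already for Lipschitz boundaries. It cannot be improved even for smooth ones, as one expects from the estimates in \cite{FL,DNT}.

\begin{exam}\label{shell}
If $D:=\{z\in\C^n:1/2<\|z\|<1\}$, then $K_DV^A_D\ge c\,\d_D$ for some $c>0$.
\end{exam}

Both examples are verified in Subsection \ref{pfex}.

Finally, we turn to a directional estimate from \cite{NT} (see \cite{NT2} for recent related estimates on model domains). Given $q\in D$, pick a nearest boundary point $p_q$ and put $\nu_q:=(p_q-q)/\d_D(q)$ and $q^*:=2p_q-q$. Let $H$ be the complex hyperplane through $q^*$ orthogonal to $\nu_q$, and
$$\d_D^*(q):=\min\{1,\dist(q^*,\overline D\cap H)\},$$
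where $\dist(q^*,\emptyset)=\infty$. The estimate below is proved in \cite[Proposition 7]{NT} for $\mathcal C^1$ boundaries, and it is asked there whether it extends to Lipschitz ones. Subsection \ref{pflip} shows that it does.

\begin{prop}\label{lip}
Suppose that the boundary of a bounded domain $D\subset\C^n$ is Lipschitz near $p\in\partial D$. Then, for some $C>0$ and all $q\in D$ close to $p$,
$$CS_D(q;X)\ge\frac{\d^*_D(q)}{\d_D(q)}|\langle X,\nu_q\rangle|+\|X\|,\qquad X\in\C^n.$$
\end{prop}

We do not know whether $V^A_D$ can be replaced by $V^S_D$ in Theorem \ref{main}. By Proposition \ref{env}, it can when $D=\intr\overline D$.

\section{Proofs}

We write $z=(z_1,z')$, and $B(a,r)$ for an open Euclidean ball. For a bounded domain $D$, set
$$R:=\diam D,\qquad C_0:=\frac{\pi^nR^{2n}}{(n-1)!}.$$
The test function $\|\cdot-q\|^2/R^2$ shows that
\begin{equation}\label{triv}
A_D(q;X)\ge S_D(q;X)\ge\|X\|/R.
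\end{equation}

\subsection{Proof of Proposition \ref{env}.}\label{pfenv}

We need the localization lemma of J.~E.~Forn\ae ss and L.~Lee \cite[Lemma 5]{FL} with a constant which is linear in the radius. It comes from their gluing construction, with the exponent adjusted as in \cite[Proposition 3]{FL} and \cite[Lemma 8]{NT}.

\begin{lemma}\label{loc}
Let $q\in D$, $0<r\le R$, and let $G$ be the component of $D\cap B(q,r)$ containing $q$. Then, for $M\in\{A,S\}$,
$$M_D(q;X)\ge\frac rRM_G(q;X),\qquad X\in\C^n.$$
If moreover $\|\nu\|=1$, $s>0$ and $M_G(q;X)\ge|\langle X,\nu\rangle|/s$ for all $X$, then $V^M_D(q)\le C_0s^2/r^2$.
\end{lemma}

\begin{proof}
Take $q=0$, and note that $\|z\|=r$ on $D\cap\partial G$. If $u$ is a competitor for $g_G(0,\cdot)$, define $\tilde u(z):=\log(\|z\|/R)$ on $D\setminus G$ and
$$\tilde u(z):=\max\{u(z)+\log(r/R),\ \log(\|z\|/R)\},\qquad z\in G.$$
The upper limit of the first entry at a point of $D\cap\partial G$ is at most the value of the second. Hence $\tilde u$ is psh, and it is a competitor for $g_D(0,\cdot)$. This settles the case $M=A$.

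If $v$ is a competitor for $S_G(0;\cdot)$ and $\gamma>0$, define $\tilde v(z):=(\|z\|/R)^{2+\gamma}$ on $D\setminus G$ and
$$\tilde v(z):=\max\left\{\Big(\frac rR\Big)^{2+\gamma}\frac{v(z)+\gamma\|z\|^2/r^2}{1+\gamma},\ \Big(\frac{\|z\|}R\Big)^{2+\gamma}\right\},\qquad z\in G.$$
Sums of log-psh functions are log-psh, so $\log\tilde v$ is psh for the same reason as before. Also $0\le\tilde v<1$, and $\tilde v$ equals the first entry near $0$. Letting $\gamma\to0$ settles the case $M=S$.

Under the last hypothesis, \eqref{triv} shows that the indicatrix of $M_D$ at $q$ lies in the product of a disc of radius $sR/r$ and a ball of radius $R$ in $\C^{n-1}$.
\end{proof}

If $\Re\z<2d$ and $d>0$, then $|\z|<|4d-\z|$. Using $|\z/(4d-\z)|^2$, with $\z=\langle z-q,\nu\rangle$, as a test function on $G$, we get from the lemma that
\begin{equation}\label{half}
\Re\langle z-q,\nu\rangle<2d\ \text{ on }G\quad\Longrightarrow\quad V^S_D(q)\le16C_0d^2/r^2.
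\end{equation}

Now assume that $\iota(D)$ is not dense. Since $\widehat D$ is connected, the closure of $\iota(D)$ has a boundary point $x_0\in\widehat D$. Choose a neighborhood $\widehat W\Subset\widehat D$ of $x_0$ which $\pi$ maps homeomorphically onto a ball $W=B(\pi(x_0),3\tau)$, and put $D':=\iota^{-1}(\widehat W)$. This open set is the subset of $D\cap W$ where the continuous maps $\iota$ and $(\pi|_{\widehat W})^{-1}$ agree. So it is also closed in $D\cap W$, that is, it is a union of components of $D\cap W$. By \eqref{ker}, $K_D$ is bounded on $D'$.

By the choice of $x_0$, we have $\pi(x_0)\in\overline{D'}$, and there is a point $a\in B(\pi(x_0),\tau)\setminus\overline{D'}$. Let $\rho:=\dist(a,D')\in(0,\tau)$, and choose $p\in\overline{D'}$ with $\|p-a\|=\rho$. Being open, $D'$ misses $\overline{B(a,\rho)}$. Thus $p\in W\cap\overline{D'}\setminus D'$, whence $p\in\partial D$.

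For $q\in D'$, put
$$d:=\|q-a\|-\rho,\qquad r:=\sqrt{2\rho d},\qquad\nu:=\frac{a-q}{\|a-q\|}.$$
Then $0<d\le\|q-p\|$. If $q$ is close to $p$, then $r\le R$ and $B(q,r)\subset W$, so the set $G$ of Lemma \ref{loc} lies in $D'$. For $z\in G$,
$$\rho^2<\|z-a\|^2<r^2-2(\rho+d)\Re\langle z-q,\nu\rangle+(\rho+d)^2,$$
which gives $\Re\langle z-q,\nu\rangle<2d$. By \eqref{half}, $V^S_D(q)\le8C_0d/\rho$. Hence
\begin{equation}\label{rate}
K_D(q)V^S_D(q)\le C\|q-p\|\quad\text{for all }q\in D'\text{ near }p.
\end{equation}
This proves the first assertion, and the second one follows from \eqref{between}.

If $\partial D$ is Lipschitz, then $D=\intr\overline D$, and $p$ has a neighborhood $W'\subset W$ such that $D\cap W'$ is connected. This set meets $D'$, so it is contained in $D'$. It remains to apply \eqref{rate} on the axis of an interior cone with vertex $p$, where $\|q-p\|=O(\d_D(q))$. \qed
\smallskip

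\noindent{\bf Remark.} By \cite[Proposition 3 and Example 4]{NT}, $V^S_D$ tends to $0$ at every point of a $\mathcal C^1$ boundary, but not necessarily at every point of a Lipschitz one. It does tend to $0$ at almost every point of a Lipschitz boundary. Indeed, let the boundary be differentiable at $p$, with outer normal $\nu$, and fix $N>0$. If $d:=\|q-p\|$ is small, then \eqref{half} applies with $r=Nd$ and gives $V^S_D(q)\le16C_0/N^2$. Rademacher's theorem concludes the argument.

\subsection{Proof of Proposition \ref{rem}.}\label{pfrem}

Assume (ii). A competitor for $g_D(z,\cdot)$ extends to a psh function on $\Omega$. The extension is negative almost everywhere, hence everywhere by the submean inequality. So $g_D=g_\Omega$ on $D\times D$, which gives (iii). Next, (iii) implies (i) because $A_\Omega(z;X)\le\|X\|/\d_\Omega(z)$.

For the remaining implication, we first show that the indicatrix is small wherever a psh function falls off steeply on both sides of a real hyperplane.

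\begin{lemma}\label{ridge}
Let $q\in D$, $0<r\le R$, $s>0$ and $\|\nu\|=1$. Suppose that $v$ is psh on $D\cap B(q,r)$, that $v(q)>-\infty$, and that
$$v(z)\le v(q)+3-\frac{|\Re\langle z-q,\nu\rangle|}s,\qquad z\in D\cap B(q,r).$$
Then $V^A_D(q)\le e^6C_0s^2/r^2$.
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma \ref{loc}. Since $|\sinh\z|\le e^{|\Re\z|}$, the psh function
$$u(z):=\log\left|\sinh\frac{\langle z-q,\nu\rangle}s\right|+v(z)-v(q)-3$$
is nonpositive on $G$, hence negative by the maximum principle. Moreover $u-\log\|\cdot-q\|$ is bounded above, so $u\le g_G(q,\cdot)$. By subharmonicity, $\limsup_{\lambda\to0,\,\lambda\ne0}v(q+\lambda X)=v(q)$. Thus $A_G(q;X)\ge|\langle X,\nu\rangle|/(e^3s)$, and Lemma \ref{loc} applies.
\end{proof}

Assume (i). Let $W\subset\Omega$ be open, and let $u$ be psh and bounded above on $W\setminus E$. As $W\setminus E$ is dense in $W$, the formula
$$u^*(z):=\limsup_{W\setminus E\ni y\to z}u(y),\qquad z\in W,$$
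defines an upper semicontinuous extension of $u$. We suppose that $u^*$ is not psh and seek a contradiction.
\smallskip

\noindent{\it Step 1: a test function.} The submean inequality fails for $u^*$ on some closed disc in $W$. After a translation and a unitary map, this disc is $\{|z_1|\le t_0,\ z'=0\}$. Approximating $u^*$ from above on its boundary, we find a holomorphic polynomial $P$ such that $u^*(z_1,0')<\Re P(z_1)$ for $|z_1|=t_0$, while $u^*(0)>\Re P(0)$. Put
$$\psi(z):=\Re P(z_1)-2\eta|z_1|^2+\Lambda\|z'\|^2.$$
Choose $\eta,\tau>0$ small and then $\Lambda$ large. By upper semicontinuity, $u^*<\psi$ on the boundary of the cylinder $\{|z_1|\le t_0,\ \|z'\|\le\tau\}\subset W$. Since $u^*(0)>\psi(0)$, the function $u^*-\psi$ attains a finite maximum over the cylinder at an interior point $p$. Define
$$\varphi(z):=\psi(z)+(u^*-\psi)(p)+\eta\|z-p\|^2,\qquad w:=u^*-\varphi.$$

We have $\partial^2\varphi/\partial z_1\partial\bar z_1=-\eta$. So, off $E$, the sum of $w$ and a real affine function is strictly subharmonic in $z_1$. Therefore
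\begin{equation}\label{inE}
\text{$w$ plus an affine function can have a finite local maximum only on $E$.}
\end{equation}
In particular $p\in E$. Translate so that $p=0$. By (i), there are $\rho,m>0$ such that $B:=\overline{B(0,2\rho)}\subset W$ and
\begin{equation}\label{setup}
w(0)=0,\qquad w(z)\le-\eta\|z\|^2\ \text{ on }B,\qquad V^A_D\ge m\ \text{ on }B\cap D.
\end{equation}
Note that $\rho\le R$, since $B\subset\overline D$. Let $\varphi_x$ be the first order Taylor polynomial of $\varphi$ at $x$, and fix $b\ge\eta$ such that $\varphi(z)-\varphi_x(z)\le b\|z-x\|^2$ for all $x,z\in B$.
\smallskip

\noindent{\it Step 2: contact points.} For each $\xi\in\C^n$ with $\|\xi\|<\eta\rho/2$, choose a point $x(\xi)$ where $w-\Re\langle\cdot,\xi\rangle$ attains its maximum over $B$. This maximum is nonnegative, so \eqref{setup} gives $\|x(\xi)\|\le\|\xi\|/\eta<\rho/2$. By \eqref{inE}, $x(\xi)\in E$. We claim that
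\begin{equation}\label{claim}
\|\xi-\z\|\le\frac{4e^6C_0b}m\,\|x(\xi)-x(\z)\|,\qquad\xi,\z\in B(0,\eta\rho/2).
\end{equation}
Granting this, $x(\xi)\mapsto\xi$ is a well defined Lipschitz map from a subset of $E$ onto a ball of $\C^n$. That is impossible, because $E$ has measure zero.
\smallskip

\noindent{\it Step 3: proof of \eqref{claim}.} Let $\xi\ne\z$, $x:=x(\xi)$, $y:=x(\z)$, and take any $d$ with $\|x-y\|<d<\rho$. Put
$$\sigma:=\|\z-\xi\|,\quad\nu:=\frac{\z-\xi}\sigma,\quad t(z):=\Re\langle z-x,\nu\rangle,\quad r:=\sqrt{\frac{\sigma d}b}.$$
Since $\sigma<\eta\rho\le b\rho$, we have $r<\rho$. Both affine functions
$$\ell_\xi(z):=w(x)+\Re\langle z-x,\xi\rangle,\qquad\ell_\z(z):=w(y)+\Re\langle z-y,\z\rangle$$
majorize $w$ on $B$. In particular $\ell_\z(y)\le\ell_\xi(y)$, so
$$\ell_\z(z)-\ell_\xi(z)\le\sigma\Re\langle z-y,\nu\rangle\le\sigma(t(z)+d).$$
It follows that, on $B$,
$$w-\ell_\xi\le\sigma\min\{0,t+d\}\le\sigma d+\frac\sigma2(t-|t|).$$
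The function
$$v:=\frac1{\sigma d}\Big(u^*-\varphi_x-\ell_\xi-\frac\sigma2t\Big)$$
is psh on $W\setminus E$ and vanishes at $x$. By the previous inequality and the choice of $b$,
\begin{equation}\label{vbound}
v(z)\le1+\frac{\|z-x\|^2}{r^2}-\frac{|t(z)|}{2d},\qquad z\in B.
\end{equation}
By the definition of $u^*$, there are points $q_j\in W\setminus E$ with $q_j\to x$ and $v(q_j)\to0$. For large $j$ we have $B(q_j,r)\subset B$, and on $D\cap B(q_j,r)$ the inequality \eqref{vbound} yields
$$v(z)\le1+\frac{(r+\|q_j-x\|)^2}{r^2}+\frac{\|q_j-x\|}{2d}-\frac{|\Re\langle z-q_j,\nu\rangle|}{2d}.$$
The sum of the first three terms tends to $2$, so it is eventually less than $v(q_j)+3$. Lemma \ref{ridge} with $s=2d$, together with \eqref{setup}, now gives
$$m\le V^A_D(q_j)\le\frac{4e^6C_0d^2}{r^2}=\frac{4e^6C_0bd}\sigma.$$
Letting $d$ decrease to $\|x-y\|$, we obtain \eqref{claim}. \qed

\subsection{Proofs of Examples \ref{cantor} and \ref{shell}.}\label{pfex}

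In both examples we shall have $\Sigma\subset D\subset\B$, where $\Sigma:=\{1/2<\|z\|<1\}$. If $3/4\le\|q\|<1$, then the ball $B'$ with center $3q/(4\|q\|)$ and radius $1/4$ contains $q$ and lies in $\Sigma$. With $t:=1-\|q\|$, Theorem \ref{bz} for $B'$ and the formula for the Bergman kernel of a ball give
$$K_D(q)V^A_D(q)\ge\frac{K_\B(q)}{K_{B'}(q)}=16\left(\frac{t/2-t^2}{2t-t^2}\right)^{n+1}\ge8^{-n}.$$
Also $K_D\ge K_\B\ge n!/\pi^n$. So, for the lower bounds, we need only estimate $V^A_D(q)$ when $\|q\|<3/4$.
\smallskip

\noindent{\it The shell.} By rotation, take $q=(1/2+\d,0')$, where $\d=\d_D(q)<1/4$. If $|X_1|^2<\d\|X\|^2$, the squared distance from $0$ to the line $q+\C X$ exceeds $(1/2+\d)^2(1-\d)\ge1/4$. This line therefore misses $\overline{B(0,1/2)}$, and $A_D(q;X)\le4\|X\|$. Consequently the indicatrix contains
$$\{X:|X_1|<\sqrt\d/10,\ 1/10<\|X'\|<1/5\},$$
whose volume is a constant multiple of $\d$. \qed
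\smallskip

\noindent{\it The Cantor set.} Fix $\rho\in(0,1/2)$ such that $B(0,\rho)$ has measure less than $\eps$, and let $N\ge1$. Denote by $\mathcal F$ the countable family of linear forms
$$\ell(z)=z_1-\sum_{j=2}^nc_jz_j,\qquad c_j\in\Q+i\Q,\quad\sum_{j=2}^n|c_j|^2<N^{-2}.$$
Let $(h_k)_{k\ge1}$ enumerate the functions $\Re\ell-t$ and $\Im\ell-t$, with $\ell\in\mathcal F$ and $t\in\Q$. The Hermitian form
$$Q(z):=\rho^{-2}(\|z'\|^2-N^2|z_1|^2)$$
is positive definite on the kernel of each $\ell\in\mathcal F$. The Levi form of $h_k^2$ is $|\ell(X)|^2/2$, for the corresponding $\ell$. Hence $Q+m_kh_k^2$ is psh for some $m_k>0$. Consider the convex functions
$$\chi_k(t):=\begin{cases}m_kt^2,&|t|\le\eps_k,\\ m_k\eps_k(2|t|-\eps_k),&|t|\ge\eps_k,\end{cases}$$
where $\eps_k>0$ is so small that $\chi_k\circ h_k\le2^{-k}$ on $\B$. Define
$$E:=\{z:\|z\|\le\rho,\ |h_k(z)|\ge\eps_k\text{ for all }k\},\qquad D:=\B\setminus E.$$
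The set $E$ is compact and $0\notin E$. Any two points of $\C^n$ are strictly separated by one of the hyperplanes $\{h_k=0\}$, so $E$ is totally disconnected. A point of $D\cap\overline{B(0,\rho)}$ lies in a slab $\{|h_k|<\eps_k\}$, and a segment inside the slab joins it to $\B\setminus\overline{B(0,\rho)}$. So $D$ is connected.

Put $v:=Q+\sum_k\chi_k\circ h_k$. On the part of the $k$-th slab in $\B$, $v$ is the sum of $Q+m_kh_k^2$ and a convex function. Thus $v$ is psh on $D\cap B(0,\rho)$. Moreover $v(0)\ge0$, and
$$v(z)\le2-\frac{N^2|z_1|^2}{\rho^2}\le3-\frac{2N|z_1|}\rho,\qquad z\in B(0,\rho).$$
Lemma \ref{ridge} gives $V^A_D(0)\le e^6C_0/(4N^2)$, where $C_0$ depends only on $n$. By the Hartogs theorem, each $f\in\mathcal O(D)$ extends to $\B$, so $|f(0)|^2$ is at most the mean of $|f|^2$ over $\Sigma$. Hence $K_D(0)$ is bounded independently of $N$. For large $N$, we get $K_D(0)V^A_D(0)<\eps$.

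For the lower bound, let $u$ be a negative psh function on $D$, and let $u^*$ be its extension to $\B$ by upper limits. We claim that
\begin{equation}\label{mean}
u^*(p)\le\frac1{2\pi}\int_0^{2\pi}u^*(p+e^{i\theta}X)\,d\theta
\end{equation}
whenever $N|X_1|<\|X'\|$ and $p+\overline\D X\subset\B$. For such an $X$, there are $\ell_j\in\mathcal F$ and $Y_j\in\ker\ell_j$ with $Y_j\to X$. Take $p_j\in D$ such that $p_j\to p$ and $u(p_j)\to u^*(p)$. Choose a closed rectangle $T_j\subset\C$ containing $\ell_j(p_j)$, with sides parallel to the axes, vertices in $\Q+i\Q$, and diameter less than $\min\{1/j,\d_D(p_j)\}$. Apply the maximum principle on $T_j$ to
$$\z\mapsto u\big(p_j+(\z-\ell_j(p_j),0')\big).$$
It provides $y_j\in D$ with $\|y_j-p_j\|<1/j$, $u(y_j)\ge u(p_j)$ and $\ell_j(y_j)\in\partial T_j$. The line $y_j+\C Y_j$ lies in one of the hyperplanes $\{h_k=0\}$, so it misses $E$. Hence, for large $j$,
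$$u(p_j)\le u(y_j)\le\frac1{2\pi}\int_0^{2\pi}u(y_j+e^{i\theta}Y_j)\,d\theta.$$
Fatou's lemma and the upper semicontinuity of $u^*$ give \eqref{mean}.

Now let $q\in D$, $\|q\|<3/4$, $N|X_1|<\|X'\|$, and let $u$ be a competitor for $g_D(q,\cdot)$. By \eqref{mean}, the function $\lambda\mapsto u^*(q+\lambda X)$ is subharmonic (or identically $-\infty$) for $|\lambda|<1/(4\|X\|)$. It is nonpositive, and at most $\log|\lambda|+O(1)$ near $0$. By the maximum principle, it is at most $\log(4|\lambda|\|X\|)$. Thus $A_D(q;X)\le4\|X\|$, and the indicatrix at $q$ contains the fixed nonempty open set $\{\|X\|<1/4,\ N|X_1|<\|X'\|\}$. \qed

\subsection{Proof of Proposition \ref{lip}.}\label{pflip}

As in \cite[Lemma 8]{NT}, we use a test function coming from a slit plane. The slit is obtained by moving a piece of $H$ along an exterior cone.

Since $D$ is the subgraph of a Lipschitz function near $p$, there are $0<\tau\le\min\{1,R\}$ and a nonempty open subset $\Gamma$ of the unit sphere such that
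\begin{equation}\label{cone}
y\in B(p,\tau)\setminus D,\ \gamma\in\Gamma,\ 0\le t\le\tau\quad\Longrightarrow\quad y+t\gamma\notin D.
\end{equation}
As $\Gamma$ spans $\C^n$, there is $c_0>0$ such that every unit vector $\nu$ satisfies $|\langle\gamma,\nu\rangle|\ge c_0$ for some $\gamma\in\Gamma$.

Let $q\in D\cap B(p,\tau/2)$, $\d:=\d_D(q)$ and $r:=\tau\d^*_D(q)/4$. If $r\le\d$, the estimate follows from \eqref{triv}, so assume that $r>\d$. Take unitary coordinates centered at $q$ with $\nu_q=(1,0')$. Then $q^*=(2\d,0')$ and $H=\{z_1=2\d\}$. Choose $\gamma\in\Gamma$ with $|\gamma_1|\ge c_0$, and let $J\subset\C\setminus\{0\}$ be the segment from $\alpha:=2\d$ to $\beta:=2\d+\d\gamma_1$.

We claim that $z_1\notin J$ for $z\in D\cap B(0,r)$. Suppose that $z_1=2\d+t\gamma_1$ with $0\le t\le\d$. Then $y:=z-t\gamma$ belongs to $H$, and
$$\|y-q^*\|\le\|y\|<2r\le\min\{\d^*_D(q),\tau/2\}.$$
Hence $y\in B(p,\tau)\setminus\overline D$, and \eqref{cone} gives $z\notin D$, a contradiction.

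On $\C\setminus J$, the function $(\z-\alpha)/(\z-\beta)$ omits $(-\infty,0]$, so it has a holomorphic square root $h$ with $\Re h>0$. Then $F:=(h-h(0))/(h+\overline{h(0)})$ maps $\C\setminus J$ into $\D$, vanishes at $0$, and
$$|F'(0)|\ge\frac{|h'(0)|}{2|h(0)|}=\frac{|\alpha-\beta|}{4|\alpha\beta|}\ge\frac{c_0}{24\d}.$$
Using $|F(z_1)|^2$ as a test function on the set $G$ of Lemma \ref{loc}, we obtain
$$S_D(q;X)\ge\frac rR\cdot\frac{c_0}{24\d}|X_1|=\frac{c_0\tau}{96R}\cdot\frac{\d^*_D(q)}{\d_D(q)}|\langle X,\nu_q\rangle|.$$
Together with \eqref{triv}, this proves the proposition. \qed

\end{document}
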